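# Making Money from Fair Games: Necessary and Sufficient Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a gambler who chooses the law of each payoff from a given family, and determine when the total gain can be driven to $+\infty$. For an arbitrary family, this is possible if and only if some bounded mixture of power utilities accepts one of the games at every large wealth. For a finite family, we give an equivalent series test that requires no moment or regularity assumption. It becomes an integral test under a mild condition on the right tails. When the order of play is fixed in advance, we characterize divergence in probability for all finite families of nondegenerate games, and almost sure divergence for fair games with square-integrable gains. A pair of fair games shows that the three criteria differ.

## 1. Introduction

The long-run behavior of a gambler who repeats one game is classical. If the payoff has mean zero, the total gain $S_n$ is recurrent [2]. If the mean is undefined, the integral test of Erickson [5] decides whether $S_n\to+\infty$ almost surely. Kesten and Maller [11] give the corresponding criterion for divergence in probability.

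The picture changes when two games are available. Durrett, Kesten and Lawler [4] showed that switching between mean-zero laws can make $S_n$ transient, so that one can make money from fair games. Kesten and Lawler [10] then found a necessary condition. If two fair games have finite moments of orders $q_1,q_2\in(1,2)$ with $q_1+q_2>3$, then $\limsup_n P(S_n<0)>0$ for every fixed order of play. This leaves the basic question of which families allow the gambler to win. To our knowledge, no necessary and sufficient condition has been available, even for two games.

Later work treats particular rules or particular tails. Raimond and Schapira [14] prove recurrence for certain families by coupling, and point out that the question is delicate already for two laws. Peres, Popov and Sousi [13] consider adapted switching in dimension at least three, with more than two moments. Hryniv et al. [8] give sufficient conditions for an adapted process with heavy-tailed increments to tend to $+\infty$. Kemperman [9] studies the rule that selects a law according to the sign of $S_n$, and Georgiou et al. [7] classify Markov chains whose increments have power tails.

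In this paper, we answer the question for a gambler who may use the past to choose the next game. Theorem 3.1 covers arbitrary families. Theorem 3.3 gives a series test for finite families in terms of truncated expectations of the individual laws, and Theorem 3.6 turns it into an integral test. We also treat fixed orders of play, the setting of [10]. For finitely many nondegenerate fair games with square-integrable gains and arbitrary losses, the results read as follows. The functions $\gamma$ and $\ell$ are defined in (2.2) and (4.2).

| Objective | Necessary and sufficient condition |
|---|---|
| $S_n\to\infty$ in probability, fixed order | $\gamma(x)\to0$ |
| $S_n\to\infty$ a.s., adaptive choice | $\int^\infty\gamma(x)\,dx/x<\infty$ |
| $S_n\to\infty$ a.s., fixed order | $\int^\infty(1+\ell(x))e^{-\ell(x)}\,dx/x<\infty$ |

The first line needs neither fairness nor moments, and the same is true of the series form of the second. For the third objective we do not obtain an exact criterion when gains are heavy-tailed. There we give a necessary condition and a sufficient condition, which differ by a logarithmic factor.

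The main difficulty is necessity, because a winning strategy may switch in an arbitrary way. We work with the value function of the problem, in the spirit of Dubins and Savage [3], and average the games that a nearly optimal strategy uses while the fortune doubles. The averaged game remains usable at larger fortunes, and its risk of a large loss is bounded by increments of the value function. These increments are summable. Sufficiency uses the standard method of Lyapunov functions [12].

Section 2 introduces the model. Section 3 treats adaptive strategies, and Section 4 treats fixed orders of play. The lemmas are proved in the Appendix.

**List of symbols** (here $X$ has law $F$, and $x>0$)

| Symbol | Meaning |
|---|---|
| $X^x$, $Y^x$ | $\max(X,-x)$ and $\min(X^x,x)$ |
| $T_F(x)$, $\bar F(x)$ | $P(X<-x)$ and $P(X\ge x)$ |
| $a_F(x)$, $b_F(x)$ | $E[Y^x]$ and $E[(Y^x)^2]$ |
| $\mu_F(x)$ | $E[X^x]$ |
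| $u_y(s)$ | $s^+/(s^++y)$ |

## 2. The Model

Section 2.1 defines strategies. Section 2.2 introduces the quantities that enter our criteria, and Section 2.3 lists the assumptions used in some of the results.

### 2.1. Games and strategies

A *game* is a probability law on $\mathbb R$. It is *fair* if its mean is zero. Fix a nonempty family $\Gamma$ of games. A *strategy* is a sequence of Borel kernels $\sigma_n=\sigma_n(X_1,\dots,X_{n-1})$ with values in $\Gamma$. The payoff $X_n$ has conditional law $\sigma_n$ given the past, and $S_n=X_1+\dots+X_n$. A strategy is a *schedule* if each $\sigma_n$ is deterministic.

**Definition 2.1 (Favorable family).** The family $\Gamma$ is *favorable* if $P(S_n\to+\infty)>0$ under some strategy.

### 2.2. Ladders and their costs

For $y\ge2x>0$, set
$$G_F(x,y):=E\left[\frac{X^x}{y+X^x}\right]\in[-1,1).\tag{2.1}$$
For $y\ge x>0$, set
$$c_F(x,y):=\begin{cases}T_F(x)/G_F(x,2y),&G_F(x,2x)>0,\\ +\infty,&\text{otherwise,}\end{cases}\qquad \gamma(x):=\inf_{F\in\Gamma}c_F(x,x).\tag{2.2}$$
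The denominator is positive by Lemma 2.1(i) below. We drop the subscript $F$ when it is clear from the context.

The condition $G_F(x,2x)>0$ says that an investor with wealth $2x$ and utility $-1/s$ accepts the game once its losses are capped at $x$. Acceptance thresholds of this type underlie the riskiness indices of [1, 6]. Informally, the capped game needs about $1/G_F(x,2y)$ rounds to gain $y$, and $c_F(x,y)$ is the expected number of losses beyond the cap during that time.

**Definition 2.2 (Ladder).** A *ladder* is a sequence $(x_j,F_j)_{j\ge1}$ with $0<x_1<x_2<\cdots\to\infty$ and $F_j\in\Gamma$, such that the *costs* $c_j:=c_{F_j}(x_j,x_{j+1})$ are finite.

**Lemma 2.1.** *Let $y\ge2x>0$. Then:*

(i) *$yG(x,y)$ is nondecreasing in $y$;*

(ii) *$G(z,y)\ge G(x,y)-(2z/y)T(x)$ for $x\le z\le y/2$;*

(iii) *$G(x,y)\ge a(x)/y-2b(x)/y^2+\bar F(y)/6$;*

(iv) *$E[e^{-X^x/y}]\le1-G(x,y)$;*

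(v) *if $v=\sum_lq_lu_{y_l}$ with $q_l,y_l>0$ and $q=\sum_lq_l<\infty$, then for $s\ge2x$,*
$$E[v(s+X)]-v(s)\ge\sum_lq_l\frac{y_l}{s+y_l}G(x,s+y_l)-qT(x).$$

### 2.3. Assumptions

The following conditions are imposed only where stated.

**(A$_F$)** The family $\Gamma$ is finite and contains no point mass.

**(A$_R$)** There are $C<\infty$ and $\delta\in(0,1)$ such that every game satisfies
$$P(X>\lambda x)\le C\lambda^{-\delta}\,b(x)/x^2,\qquad x,\lambda\ge1.\tag{2.3}$$

**(A$_V$)** Assumption (A$_F$) holds, and every game is fair with $E[(X^+)^2]<\infty$.

A game satisfies (2.3) if $E[(X^+)^2]<\infty$, by Chebyshev's inequality. It also does so if its right tail is regularly varying with negative index, by Potter's bounds. With $\delta=0$ and $C=1$, inequality (2.3) holds for every game.

## 3. Favorable Families: Characterization and Winning Strategies

Section 3.1 characterizes arbitrary favorable families. Section 3.2 gives the series test for finite families, and Section 3.3 derives the integral test.

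### 3.1. Arbitrary families

**Theorem 3.1.** *For any family $\Gamma$, the following are equivalent:*

(i) *$\Gamma$ is favorable;*

(ii) *$S_n\to+\infty$ a.s. under some strategy;*

(iii) *there are $s_0>0$ and a probability measure $\rho$ on $(0,\infty)$ such that, with $u=\int u_y\,\rho(dy)$,*
$$\sup_{F\in\Gamma}\int u(s+z)F(dz)>u(s)\qquad\text{for all }s\ge s_0.$$

The proof rests on the next lemma. Given a strategy and a bounded stopping time $\tau$, write $\langle f\rangle:=E\sum_{n=1}^{\tau}f(\sigma_n)$ for a bounded measurable function $f$ of the game.

**Lemma 3.2.** *Let $\Gamma$ be favorable. There is a summable sequence $r_l>0$ with the following property. For each large $m$, with $x=2^m$, there are a strategy, a bounded stopping time and a number $\epsilon=\epsilon_m\ge0$ for which $M:=\langle a(x)^+\rangle$ and $p(l):=\langle\bar F(2^l)\rangle$ satisfy:*

(i) *$\langle T(x)\rangle\le\epsilon$, and $p(l)\le1$ for $l\ge m$;*

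(ii) *$\langle a(x)\rangle\ge x/4$ and $\langle b(x)\rangle\le12xM$;*

(iii) *$\epsilon\le2(r_{m-2}+r_{m-1})+2\sum_{l\ge m}p(l)r_l$.*

In particular, $\epsilon_m\to0$, $M\ge x/4$ and $\langle a(x)^-\rangle\le M$. For any fixed integer $d\ge0$, we also have
$$\epsilon_m\le2R_m+2\sum_{l>m+d}p(l)r_l,\qquad R_m:=\sum_{l=m-2}^{m+d}r_l,\qquad\sum_mR_m<\infty.\tag{3.1}$$

**Proof of Theorem 3.1.** The implication (ii)$\Rightarrow$(i) is trivial.

(iii)$\Rightarrow$(ii). The function $u$ is continuous, takes values in $[0,1]$, and is strictly increasing on $[0,\infty)$. For each game, the expected gain in utility is therefore continuous in $s$. By compactness, there is a Borel rule assigning a game to each $s\ge s_0$, whose expected gain is bounded away from zero on bounded intervals.

Apply this rule to $W_n=s_0+1+S_n$ until the first time $\zeta$ at which $W_n<s_0$. Then $u(W_{n\wedge\zeta})$ is a bounded submartingale, so its conditional gains have an a.s. finite sum. Hence $W_n\to\infty$ a.s. on $\{\zeta=\infty\}$. Moreover,
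$$u(s_0+1)\le u(s_0)P(\zeta<\infty)+P(\zeta=\infty),$$
so $P(\zeta=\infty)>0$. After each failure, restart the rule as if the fortune were $s_0+1$. Almost surely one attempt never fails, which gives (ii).

(i)$\Rightarrow$(iii). Use (3.1) with $d=8$. Choose $l_0$ such that $q:=\sum_{l\ge l_0}R_l<2^{-24}$, and set $v:=\sum_{l\ge l_0}R_l\,u_{2^{l-1}}$. Given a large $s$, choose $m\ge l_0$ with $2^{m+7}\le s<2^{m+8}$, and apply Lemma 3.2 with $x=2^m$.

We give double weight to the games with positive truncated mean: let $w(F):=1+\mathbf 1_{\{a_F(x)>0\}}$. Then $\langle wa(x)\rangle\ge M$ and $\langle wb(x)\rangle\le24xM$. For $y\ge128x$, Lemma 2.1(iii) gives
$$\langle wG(x,y)\rangle\ge\frac My-\frac{48xM}{y^2}+\frac16\langle\bar F(y)\rangle\ge\frac{x}{8y}+\frac16\langle\bar F(y)\rangle.$$

Multiply the inequality of Lemma 2.1(v) by $w$ and apply $\langle\cdot\rangle$. Every term of the resulting sum is positive. The term $l=m$ is at least $2^{-22}R_m$, because $s+2^{m-1}\le2^9x$. For $l>m+8$ we have $s+2^{l-1}\le2^l$, so the $l$-th term is at least $p(l)r_l/12$. Put $\Sigma:=R_m+\sum_{l>m+8}p(l)r_l>0$. Since $\langle wT(x)\rangle\le2\epsilon\le4\Sigma$, we obtain
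$$\Big\langle w(F)\Big(\int v(s+z)F(dz)-v(s)\Big)\Big\rangle\ge(2^{-22}-4q)\Sigma>0.$$
Some game in $\Gamma$ thus has a positive expected gain at $s$, and (iii) holds with $u=v/q$. $\square$

Condition (iii) holds for $\Gamma$ if and only if it holds for the set of mixtures of games in $\Gamma$. Randomizing the choice of game therefore does not enlarge the class of favorable families.

### 3.2. The series test for finite families

For a finite family, the unknown measure $\rho$ can be eliminated. This is our main result.

**Theorem 3.3.** *A finite family $\Gamma$ is favorable if and only if it admits a ladder with $\sum_jc_j<\infty$. The condition is also sufficient for infinite families.*

For the next lemma, let $\Gamma$ be favorable with $k$ elements, and fix $K=2^\kappa\ge24k$. In the setting of Lemma 3.2, let $n_F$ be the expected number of plays of $F$ up to time $\tau$, so that $\langle f\rangle=\sum_Fn_Ff(F)$. A *rung* from $z$ to $z'>z$ is a choice of a game $F$, and its cost is $c_F(z,z')$.

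**Lemma 3.4.** *For all large $m$, with $x=2^m$:*

(i) *there is a rung from $Kx$ to $2Kx$ of cost at most $64kK\epsilon$;*

(ii) *if $y>Kx$, $F\in\Gamma$, and $\pi:=n_F\bar F(2y)$ is positive and at least $24\epsilon$, then $Kx$ can be joined to $y$ by at most two rungs of total cost at most $65kK\epsilon/\pi$.*

**Proof of Theorem 3.3.** $\Longleftarrow$ Let $q_j:=4c_j+2^{-j}$ and $y_j:=2x_{j+1}$. Choose $j_0$ with $\sum_{j\ge j_0}q_j\le1$, and set $v:=\sum_{j\ge j_0}q_ju_{y_j}$. Suppose that $2x_j\le s<2x_{j+1}$ with $j\ge j_0$, and apply Lemma 2.1(v) to $F_j$ with $x=x_j$. By Lemma 2.1(i), all terms of the sum are positive, and
$$\frac{y_j}{s+y_j}G_{F_j}(x_j,s+y_j)\ge\frac{y_j^2}{(s+y_j)^2}G_{F_j}(x_j,y_j)\ge\frac14G_{F_j}(x_j,y_j).$$
The expected gain is thus at least $(q_j/4-c_j)G_{F_j}(x_j,y_j)>0$. After normalizing $v$, Theorem 3.1 applies.

$\Longrightarrow$ Use (3.1) with $d=\kappa+1$. With $Q_F(m):=\sum_{l>m+d}\bar F(2^l)r_l$, it reads
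$$\epsilon_m\le2R_m+2\sum_Fn_FQ_F(m).$$
For each large $m$, we define a successor $m'>m$ and join $K2^m$ to $K2^{m'}$.

**(a)** Suppose that $\epsilon_m\le2(k+1)R_m$. Set $m'=m+1$. By Lemma 3.4(i), the cost is at most a constant multiple of $R_m$.

**(b)** Otherwise, some game $F$ satisfies $0<\epsilon_m\le2(k+1)n_FQ_F(m)$. Fix such a game and call it the *type* of $m$. Then $f_m:=\bar F(2^{m+d+1})>0$. Let $m'$ be the largest integer with $\bar F(2^{m'+d})\ge f_m/2$, so that $m<m'<\infty$. For $y=K2^{m'}$ we have $\pi\ge n_Ff_m/2$, and hence
$$\frac{\epsilon_m}{\pi}\le4(k+1)\frac{Q_F(m)}{f_m}\le4(k+1)\sum_{l>m+d}r_l.$$
The right side is at most $1/24$ for large $m$. By Lemma 3.4(ii), the cost is at most a constant multiple of $Q_F(m)/f_m$.

Starting from a large $m$ and iterating produces a ladder. The costs from case (a) are summable by (3.1). For case (b), fix $F$ and let $I_F$ be the set of visited indices of type $F$. By the maximality of $m'$, the number $f_m$ falls by a factor of at least two from each element of $I_F$ to the next. Also, $\bar F(2^l)\le f_m$ whenever $l>m+d$. Therefore
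$$\sum_{m\in I_F}\frac{Q_F(m)}{f_m}=\sum_lr_l\sum_{m\in I_F:\,m+d<l}\frac{\bar F(2^l)}{f_m}\le2\sum_lr_l<\infty.$$
Summing over the $k$ games completes the proof. $\square$

### 3.3. An integral test

The next lemma compares the cost of a rung with the function $\gamma$.

**Lemma 3.5.** *Suppose that $F$ satisfies (2.3) with some $\delta\in[0,1)$. There is $C_1=C_1(C,\delta)$ such that, if $y\ge x\ge1$ and $c_F(x,y)\le1/(8C_1)$, then*
$$c_F(z,z)\le2C_1(z/y)^\delta c_F(x,y),\qquad2x\le z\le2y.$$

Since $\delta=0$ is always allowed, we obtain for every family that
$$\text{the existence of a ladder with }c_j\to0\text{ implies }\gamma(x)\to0.\tag{3.2}$$

**Theorem 3.6.** *Let $\Gamma$ be finite. If $\int^\infty\gamma(x)\,dx/x<\infty$, then $\Gamma$ is favorable. Under* (A$_R$)*, the converse holds.*

**Proof.** If the integral converges, there are points $x_j\in[2^j,2^{j+1})$, for large $j$, with $\sum_j\gamma(x_j)<\infty$. Let $F_j$ attain $\gamma(x_j)$. Lemma 2.1(i) gives $c_{F_j}(x_j,x_{j+1})\le4\gamma(x_j)$, so Theorem 3.3 applies.

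Conversely, take a ladder with summable costs. By Lemma 3.5, for large $j$,
$$\int_{2x_j}^{2x_{j+1}}\gamma(z)\frac{dz}z\le\frac{4C_1}{\delta}\,c_j.$$
Summing over $j$ proves the claim. $\square$

**Remark 3.7.** Assumption (A$_R$) cannot simply be dropped. Consider one game with $P(X>x)\sim1/\log x$ and $T(x)\sim1/\log^2x$. Then $G(x,2y)\sim1/\log y$ for $x\le y\le x^2$. Thus $\gamma(x)\sim1/\log x$ and the integral diverges, whereas the ladder $x_{j+1}=x_j^2$ has summable costs.

**Remark 3.8.** If $\inf_{y\ge x}c_F(x,y)$ is bounded away from zero for large $x$, Theorem 3.3 shows that removing $F$ from a finite family does not affect favorability. This covers three classes of games.

- Symmetric games, for which $G(x,y)\le T(x)$.
- Fair games with $E[(X^-)^2]<\infty$. Here $x\mu(x)\to0$, so $2xG(x,2x)=\mu(x)-E[(X^x)^2/(2x+X^x)]\le0$ for large $x$.
- Fair games for which $T$ is regularly varying with index less than $-1$. Here $G(x,2y)\le\mu(x)/(2x)=O(T(x))$ by Karamata's theorem.

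A favorable finite family of fair games therefore contains at least two games outside these classes.

## 4. Fixed Schedules

We now fix the order of play in advance. Section 4.1 treats divergence in probability, Section 4.2 treats almost sure divergence, and Section 4.3 separates the criteria.

### 4.1. Divergence in probability

**Theorem 4.1.** *Under* (A$_F$)*, the following are equivalent:*

(i) *$S_n\to+\infty$ in probability under some schedule;*

(ii) *$P(S_n<0)\to0$ under some schedule;*

(iii) *$\gamma(x)\to0$ as $x\to\infty$.*

**Lemma 4.2.** *Let* (A$_F$) *hold, and let a schedule satisfy $P(S_n<0)\to0$. There are $\alpha\in(0,1)$ and integers $n(x)$ such that, for large $x$,*
$$\sum_{i\le n(x)}a_{\sigma_i}(x)\ge\alpha x,\qquad\sum_{i\le n(x)}b_{\sigma_i}(x)\le x^2,\qquad\nu(x):=\sum_{i\le n(x)}T_{\sigma_i}(x)\to0.\tag{4.1}$$

**Proof of Theorem 4.1.** Clearly (i) implies (ii).

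(ii)$\Rightarrow$(iii). Put $K=2/\alpha$. By (4.1) and Lemma 2.1(ii)–(iii),
$$\sum_{i\le n(x)}G_{\sigma_i}(Kx,2Kx)\ge\frac\alpha{2K}-\frac1{2K^2}-\nu(x)=\frac\alpha{4K}-\nu(x).$$
Since $\sum_{i\le n(x)}T_{\sigma_i}(Kx)\le\nu(x)$, we get $\gamma(Kx)\le\nu(x)/(\alpha/(4K)-\nu(x))\to0$.

(iii)$\Rightarrow$(i). For large $m$, let $F_m$ attain $\gamma(2^m)$, and put $g_m:=G_{F_m}(2^m,2^{m+1})\in(0,1)$. Choose $\lambda_m\ge1$ with $\lambda_m\to\infty$ and $\lambda_m\gamma(2^m)\to0$, and set $N_m:=\lceil\lambda_m/g_m\rceil$. Start from an index so large that each game selected from then on is selected infinitely often. At stage $m$, play $F_m$ until its total number of plays, including those of earlier stages, is at least $N_m$. A stage may be empty, but $N_m\to\infty$, so this defines a schedule.

Let round $n$ belong to stage $m+1$, and let $m(F)$ be the last index $l\le m$ with $F_l=F$. Cap the losses of $F$ in stages up to $m$ at $2^{m(F)}$, and cap the losses in stage $m+1$ at $2^{m+1}$. Call the resulting sum $\tilde S_n$. Then
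$$P(\tilde S_n\ne S_n)\le\sum_F\ \max_{l\le m:\,F_l=F}N_lT_F(2^{m(F)})+2\lambda_{m+1}\gamma(2^{m+1}).$$
Each term in the maximum is at most $2\lambda_l\gamma(2^l)$, and for fixed $l$ it tends to zero as $m\to\infty$. Hence the right side tends to zero.

Take $y=2^{m+2}$. By Lemma 2.1(i) and (iv), each capped payoff $\xi$ satisfies $E[e^{-\xi/y}]\le1$, and at least $N_m$ of them satisfy $E[e^{-\xi/y}]\le1-g_m/2$. Therefore $P(\tilde S_n\le y)\le e^{1-\lambda_m/2}\to0$. $\square$

By Theorem 3.3, (3.2) and Theorem 4.1, every favorable family satisfying (A$_F$) admits a schedule that wins in probability. In particular, the moment condition of [10] quoted in the Introduction also rules out adaptive winning strategies.

### 4.2. Almost sure divergence

A ladder with $\sum_jc_j<\infty$ is necessary for a schedule on a finite family to win almost surely. An extra logarithm makes the condition sufficient.

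**Proposition 4.3.** *If $\Gamma$ admits a ladder with $\sum_{j:\,c_j>0}c_j\log(e+1/c_j)<\infty$, then $S_n\to+\infty$ a.s. under some schedule.*

**Proof.** Set $\lambda_j:=\log(e+1/c_j)$ if $c_j>0$, and $\lambda_j:=j$ otherwise. Then $\sum_j(\lambda_jc_j+e^{-\lambda_j})<\infty$. In block $j$, play $F_j$ for $\lceil3\lambda_j/G_{F_j}(x_j,2x_{j+1})\rceil$ rounds.

A loss larger than $x_j$ occurs in this block with probability at most $4\lambda_jc_j$. Cap the losses at $x_j$, and put $d_j:=2\lambda_{j-1}x_j$. By Lemma 2.1(iv) and the maximal inequality for nonnegative supermartingales, the capped partial sums of the block reach $-d_j$ with probability at most $e^{-\lambda_{j-1}}$. By the same lemma, their final value is below $2d_{j+1}$ with probability at most $e^{2\lambda_j-3\lambda_j}$.

By the Borel–Cantelli lemma, only finitely many of these events occur. Throughout block $j$, the sum $S_n$ then exceeds $d_j$ minus a finite random constant, and $d_j\to\infty$. $\square$

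Under (A$_V$) we obtain an exact test. Define the normalized Lundberg exponent
$$\ell(x):=\max_{F\in\Gamma}\ \sup\big\{\lambda\ge0:\ E[e^{-\lambda X^x/x}]\le1\big\}.\tag{4.2}$$
Each supremum is finite and attained, since $P(X<0)>0$.

**Theorem 4.4.** *Under* (A$_V$)*, some schedule satisfies $S_n\to+\infty$ a.s. if and only if*
$$\int^\infty\big(1+\ell(x)\big)e^{-\ell(x)}\,\frac{dx}x<\infty.$$

We need two lemmas. For a game and a cap $x$, let $\psi(t):=E[e^{-tX^x}-1+tX^x]$, so that $E[e^{-tX^x}]=1-t\mu(x)+\psi(t)$.

**Lemma 4.5.** *Under* (A$_V$)*, there is $C_0\ge1$ such that $\psi(t')\le C_0(t'/t)^2\psi(t)$ for all games, all $x\ge1$ and all $0<t'\le t$.*

**Lemma 4.6.** *Let* (A$_V$) *hold, and suppose that $S_n\to+\infty$ a.s. under some schedule. There are constants $K_1\ge1$, $\alpha_1>0$ and a summable sequence $p_m\ge2^{-m}$ with the following property. For each large $m$, with $z=K_12^m$, there are $F\in\Gamma$ and an integer $n$ such that*
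$$n\mu_F(2z)\ge\alpha_1z,\qquad nT_F(2z)\le4p_m,$$
*and the random walk with step law $F$ enters $(-\infty,-z]$ within $n$ steps with probability at most $p_m$.*

**Proof of Theorem 4.4.** $\Longleftarrow$ Choose $x_m\in[2^m,2^{m+1})$ so that $\ell_m:=\ell(x_m)$ satisfies $\sum_m(1+\ell_m)e^{-\ell_m}<\infty$. Then $\ell_m\to\infty$. Fix a large $m$, write $x=x_m$, $\ell=\ell_m$ and $\theta=\ell/x$, and take a game that attains (4.2). With $\mu=\mu(x)$,
$$T(x)(e^\ell-1-\ell)\le\psi(\theta)\le\theta\mu.\tag{4.3}$$
Since $\psi(\theta)>0$, we have $\mu>0$. For $t=\theta/(2C_0)$, Lemma 4.5 gives $E[e^{-tX^x}]\le1-t\mu/2$.

In block $m$, play this game $\lceil Kx/\mu\rceil$ times, where $K=16+4C_0$. By (4.3), a loss larger than $x$ has probability $O(\ell e^{-\ell})$. The capped partial sums reach $-x$ with probability at most $e^{-\ell}$. Their final value is below $8x$ with probability at most $e^{8tx-Ktx/2}=e^{-\ell}$. These bounds are summable and $x_{m+1}\le4x_m$, so $S_n\to\infty$ a.s. as in Proposition 4.3.

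$\Longrightarrow$ Fix a large $m$ and take $z,F,n$ from Lemma 4.6. Put $\xi:=X^{2z}$, $\mu:=E[\xi]$, and
$$t:=\frac1{3z}\log\frac1{4p_m},\qquad\Lambda:=\log E[e^{-t\xi}].$$
We claim that $\Lambda\le6tz/n$. Suppose not, and apply Cramér's change of measure, with density $e^{-t\xi-\Lambda}$ per step, to a walk with steps distributed as $\xi$. By convexity of the logarithmic moment generating function, the steps have mean at most $-\Lambda/t<-6z/n$ under the new measure $Q$.

Let $\tau$ be the entrance time of this walk into $(-\infty,-z]$. The walk is at least $-3z$ up to time $\tau$, so Wald's identity gives $E^Q[\tau]\le n/2$. Thus $Q(\tau\le n)\ge1/2$. Changing the measure back and using $\Lambda>0$, we find
$$P(\tau\le n)\ge\tfrac12e^{-3tz}=2p_m.$$
Since $X\le\xi$, this contradicts Lemma 4.6, and the claim follows.

Because $p_m\ge2^{-m}$ and $n$ is at least a constant multiple of $2^m$, we have $6tz/n\le1$ for large $m$. Hence $E[e^{-t\xi}]\le1+12tz/n$, and so $\psi(t)\le C_2t\mu$ with $C_2:=1+12/\alpha_1$. Lemma 4.5 now yields
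$$E[e^{-t'\xi}]\le1-t'\mu/2,\qquad0<t'\le t/(2C_0C_2).\tag{4.4}$$

Set $K_2:=12C_0C_2$ and $C_3:=16K_2/\alpha_1$. Let $\lambda>1$ solve $\lambda e^{-\lambda}=C_3p_m$. As $m\to\infty$ we have $\lambda\sim\log(1/p_m)$, so $\lambda\le6tz$ for large $m$. For $w\in[K_2z,2K_2z]$, we may therefore take $t'=\lambda/w$ in (4.4). This gives
$$E[e^{-\lambda X^w/w}]\le1-\frac{\lambda\mu}{2w}+T_F(2z)e^\lambda\le1+\frac\lambda n\Big(\frac4{C_3}-\frac{\alpha_1}{4K_2}\Big)=1.$$
Thus $\ell(w)\ge\lambda$, and $(1+\ell(w))e^{-\ell(w)}\le2C_3p_m$ on $[K_1K_22^m,K_1K_22^{m+1}]$. Summing over $m$ shows that the integral converges. $\square$

### 4.3. Comparison of the three criteria

The following example uses two fair games whose large losses occur at alternating scales. That two fair games can be beaten goes back to [4]. The purpose here is to locate the exact thresholds.

**Example 4.1.** Let $\beta_j\in(0,1/2]$, $L_0=1$ and $L_j=L_{j-1}/\beta_j$. Let $F^{(j)}$ be the game that pays $-L_l$ with probability $2^{-l}/L_l$, for each $l\ge1$ with the same parity as $j$. Otherwise it pays the constant that makes it fair, which is at most one. This defines two games, and they satisfy (A$_V$) and (A$_R$). We show that:

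(a) some schedule wins in probability if and only if $\beta_j\to0$;

(b) some strategy wins a.s. if and only if $\sum_j\beta_j<\infty$;

(c) some schedule wins a.s. if and only if $\sum_j\beta_j\log(1/\beta_j)<\infty$.

For $L_{j-2}\le x<L_j$, the game $F^{(j)}$ satisfies
$$\frac{2^{-j}}{L_j}\le T(x)\le\frac43\,\frac{2^{-j}}{L_j},\qquad\mu(x)\le\frac43\,2^{-j}.\tag{4.5}$$
Since $G(x,2x)\le\mu(x)/(2x)$, we get $c_{F^{(j)}}(x,x)\ge3x/(2L_j)$. Applying this to both games gives $\gamma\ge3\beta_j/4$ on $[L_{j-1}/2,L_{j-1})$. Theorems 4.1 and 3.6 yield necessity in (a) and (b).

Suppose from now on that $\beta_j\to0$. For large $j$, the game $F^{(j)}$ has $E[X;X>-L_j]=\frac432^{-j}$ and $E[X^2;X>-L_j]\le8\cdot2^{-j}L_{j-2}$. With $x_j:=16L_{j-2}$, it follows that
$$2x_jG(x_j,2x_j)\ge\tfrac432^{-j}-\tfrac122^{-j}-2x_jT(x_j)\ge\tfrac232^{-j}.$$
For large $j$, the sequence $(x_j,F^{(j)})$ is thus a ladder with $c_j\le64\beta_j$. Sufficiency in (a) follows from (3.2) and Theorem 4.1. Sufficiency in (b) and (c) follows from Theorem 3.3 and Proposition 4.3.

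For necessity in (c), put $\lambda_j:=\frac12\log(1/\beta_j)$ and let $x\in[\lambda_jL_{j-1}/2,\lambda_jL_{j-1}]$. For large $j$ this interval lies in $[L_{j-1},L_j)$. There are two cases.

- If $F^{(j+1)}$ attains $\ell=\ell(x)$, then $\theta^22^{-j}L_{j-1}\le\psi(\theta)\le\theta\mu(x)$ for $\theta=\ell/x$. Hence $\ell\le\lambda_j$ and $e^{-\ell}\ge\sqrt{\beta_j}$.
- If $F^{(j)}$ attains $\ell$, then (4.3) and (4.5) give $\ell\ge\frac38\lambda_j\beta_j(e^\ell-1-\ell)$.

In both cases, $(1+\ell)e^{-\ell}$ is at least a constant multiple of $\beta_j\log(1/\beta_j)$. Theorem 4.4 completes the proof of (c).

For instance, if $\beta_j=1/(j\log^2j)$ for large $j$, a gambler who watches the outcomes can win almost surely, but no fixed order of play does so.

## Appendix: Proofs of Auxiliary Results

**Proof of Lemma 2.1.** Write $\xi=X^x$. Claim (i) follows from the identity
$$\frac{t'\xi}{t'+\xi}-\frac{t\xi}{t+\xi}=\frac{(t'-t)\xi^2}{(t+\xi)(t'+\xi)},\qquad t'\ge t\ge2x.\tag{A.1}$$
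In (ii), the two integrands differ only on $\{X<-x\}$, where both lie in $[-2z/y,0]$.

For (iii), let $Y=Y^x$. Then
$$\frac\xi{y+\xi}\ge\frac Y{y+Y}\ge\frac Yy-\frac{2Y^2}{y^2}.$$
On $\{X\ge y\}$, the first expression is at least $1/2$ and the second is at most $1/3$, which gives the extra term.

Claim (iv) follows from $e^{-r}\le1/(1+r)$ for $r>-1$. For (v), combine $v(s+X)\ge v(s+\xi)-q\mathbf 1_{\{X<-x\}}$ with
$$u_y(s+\xi)-u_y(s)=\frac y{s+y}\cdot\frac\xi{s+y+\xi}.\qquad\square$$

**Proof of Lemma 3.2.** For $s>0$, let $h_0(s)$ be the supremum over all strategies of
$$P(s+S_n>0\text{ for all }n,\ S_n\to\infty).$$
This function is nondecreasing, and $h_0(\infty)>0$ because $\Gamma$ is favorable. Put $h:=h_0/h_0(\infty)$ and $r_l:=h(2^{l+2})-h(2^{l+1})+2^{-l}$ for $l\ge0$. Take $m$ so large that $h(x/2)\ge1/2$.

Choose a strategy whose success probability from $x/2$ is within $2^{-m-1}h_0(\infty)$ of $h_0(x/2)$. Let $W_n:=x/2+S_n$, and let $\zeta$ be its exit time from $(0,x)$. Success requires $\zeta<\infty$ and $W_\zeta\ge x$. Given the past at time $\zeta$, the later payoffs again follow a strategy, so the conditional probability of success is at most $h_0(W_\zeta)$. Hence, for $\tau:=\zeta\wedge n_0$ with $n_0$ large and $U:=\{W_\tau\ge x\}$,
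$$h(x/2)-2^{-m}\le E[h(W_\tau);U].\tag{A.2}$$
Set $\epsilon:=1-P(U)$. A payoff below $-x$ forces an exit at the bottom, and a payoff of at least $x$ forces an exit at the top. This proves (i).

By (A.2) and the monotonicity of $h$,
$$\epsilon\,h(x/2)\le2^{-m}+\sum_{l\ge m-2}\big(h(2^{l+2})-h(2^{l+1})\big)P(W_\tau\ge2^{l+1}).$$
For $l\ge m$, the event $\{W_\tau\ge2^{l+1}\}$ requires a payoff of at least $2^l$, so its probability is at most $p(l)$. This proves (iii). In particular, $\epsilon\le1/8$ for large $m$.

Let $Z_n$ be the sum of the first $n$ payoffs, each truncated to $[-x,x]$. For $n<\tau$ we have $Z_n=S_n$ and $|Z_n|<x/2$. Also, $|Z_\tau|\le3x/2$, and $Z_\tau\ge x/2$ on $U$. Therefore
$$\langle a(x)\rangle=E[Z_\tau]\ge(1-\epsilon)x/2-3\epsilon x/2\ge x/4.$$
It follows that $x\le4M$ and $\langle|a(x)|\rangle\le2M$. Finally,
$$E[Z_\tau^2]=E\sum_{n\le\tau}\big(2Z_{n-1}a_{\sigma_n}(x)+b_{\sigma_n}(x)\big),$$
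so $\langle b(x)\rangle\le9x^2/4+2xM\le12xM$. This proves (ii). $\square$

**Proof of Lemma 3.4.** Take $m$ so large that $\epsilon\le1/(32kK)$. Some game $F_0$ satisfies $n_{F_0}a_{F_0}(x)\ge M/k$. For $t\ge2Kx$, Lemma 2.1(ii)–(iii) and the bound $x\le4M$ give
$$n_{F_0}G_{F_0}(Kx,t)\ge\frac M{kt}-\frac{24xM}{t^2}-\frac{2Kx\epsilon}t\ge\frac M{4kt}.$$
Since $n_{F_0}T_{F_0}(Kx)\le\epsilon$, we obtain
$$c_{F_0}(Kx,y)\le8k\epsilon y/M,\qquad y\ge Kx.\tag{A.3}$$
Taking $y=2Kx$ proves (i).

For (ii), note that $\pi\le1$, and set $z:=8KM/\pi\ge2Kx$. By (A.3), a rung from $Kx$ to $\min(y,z)$ costs at most $64kK\epsilon/\pi$. This settles the case $y\le z$.

If $y>z$, we continue with $F$. We have $n_Fa_F(x)\ge-M$, so for $t\in[z,y]$,
$$n_FG_F(z,2t)\ge-\frac M{2t}-\frac{6xM}{t^2}+\frac\pi6-\epsilon\ge-\frac Mz+\frac\pi6-\epsilon\ge\frac\pi{12}.$$
Using $t=z$ and $t=y$, we conclude that $c_F(z,y)\le12\epsilon/\pi\le kK\epsilon/\pi$. $\square$

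**Proof of Lemma 3.5.** Let $\xi=X^x$ and $D(t):=tG(x,t)$, which is positive for $t\ge2x$. Put $t=2z$, $t'=2y$ and $H:=E[\min(\xi^2/t^2,1)]$. By (A.1),
$$D(t)\ge D(t)-D(t/2)\ge\frac t2E\Big[\frac{\xi^2}{(t+\xi)^2}\Big]\ge\frac{tH}8.$$
Thus $H\le8G(x,t)$.

Suppose first that $z\le y$. The right side of (A.1) is at most $2\xi^2/t$ when $\xi\le t$, and at most $\min(\xi,t')$ when $\xi>t$. Using (2.3) and $b(t)/t^2\le H+T(x)$, we get
$$D(t')-D(t)\le2tH+\int_t^{t'}P(X>w)\,dw\le2tH+\frac{Ct}{1-\delta}\Big(\frac{t'}t\Big)^{1-\delta}\big(H+T(x)\big).$$
Hence, for some $C_1=C_1(C,\delta)\ge2$,
$$G(x,2y)\le C_1(z/y)^\delta\big(G(x,2z)+T(x)\big).$$
By Lemma 2.1(i), this also holds for $y<z\le2y$. Lemma 2.1(ii) now gives
$$G(z,2z)\ge G(x,2y)\Big(\frac{(y/z)^\delta}{C_1}-2c_F(x,y)\Big)\ge\frac{(y/z)^\delta}{2C_1}G(x,2y),$$
where we used $(y/z)^\delta\ge1/2$. Since $T(z)\le T(x)$, the claim follows. $\square$

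**Proof of Lemma 4.2.** Choose $R$ such that $P(|X|>R)\le1/4$ for every game. Then $|a(x)|\le R+\sqrt{b(x)}/2$, and so $b(x)\le2\operatorname{Var}(Y^x)+4R^2$. By (A$_F$), there is therefore $C\ge1$ with $0<b(x)\le C\operatorname{Var}(Y^x)$ for all games and all large $x$. Set $\eta:=1/(300C)$.

Let $V_i$ be $X_i/x$ truncated to $[-1,1]$. Let $n=n(x)$ be the first index at which $Z:=\sum_{i\le n}V_i$ satisfies $E[Z^2]\ge\eta$. Since $\sup_iE[V_i^2]\to0$ as $x\to\infty$, we have $n(x)\to\infty$. For large $x$,
$$E[Z^2]\le2\eta,\qquad E[(Z-V_i)^2]\le3\eta,\qquad B:=\sum_{i\le n}E[V_i^2]\le2C\eta=\tfrac1{150}.$$
This gives the second bound in (4.1).

For $i\le n$, consider the event that $X_i<-x$, that all other payoffs up to time $n$ lie in $[-x,x]$, and that $Z-V_i<1$. These events are disjoint and each implies $S_n<0$. The $i$-th has probability at least $T_{\sigma_i}(x)(1-B-3\eta)$. Hence $\nu(x)\le2P(S_n<0)\to0$.

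If no payoff exceeds $x$, then $xZ\ge S_n$. By the Cauchy–Schwarz inequality and the bound $(1+r)^-\le r^2$,
$$E[Z^-]\le\sqrt{2\eta P(S_n<0)}+\sum_{i\le n}P(X_i>x)\,E[(1+Z-V_i)^-]\le o(1)+6C\eta^2.$$
On the other hand, $E[(Z-E[Z])^4]\le4\operatorname{Var}(Z)+3\operatorname{Var}(Z)^2\le14\eta$, so $E[Z^4]\le144\eta$. Hölder's inequality gives $E|Z|\ge E[Z^2]^{3/2}/E[Z^4]^{1/2}\ge\eta/12$. Thus, for large $x$,
$$E[Z]=E|Z|-2E[Z^-]\ge\eta/12-\eta/25-o(1)\ge\eta/24.$$
This is the first bound in (4.1), with $\alpha=\eta/24$. $\square$

**Proof of Lemma 4.5.** Split $\psi=\psi_-+\psi_+$ according to the sign of $X$. The ratio $\psi_-(t)/t^2$ is nondecreasing in $t$, and it is at least $\frac12E[\min(X^-,1)^2]>0$. Also, $\psi_+(t)/t^2\le\frac12E[(X^+)^2]$. Hence $\psi\le C_0\psi_-$ for a constant $C_0$, and
$$\psi(t')\le C_0\psi_-(t')\le C_0(t'/t)^2\psi(t).\qquad\square$$

**Proof of Lemma 4.6.** Let $k=|\Gamma|$, and take $\alpha$ from Lemma 4.2. For a fair game, $\mu(x)=E[(-X-x)^+]$ decreases to zero and is at least $a(x)$. For large $x=2^m$, let $t_m$ be the first time at which $\sum_{i\le t_m}\mu_{\sigma_i}(x)\ge\alpha x$. Then $t_m\le n(x)$, and this sum equals $\alpha x+o(1)$. By monotonicity,
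$$\sum_{i\le t_{m-1}}\mu_{\sigma_i}(x)\le\alpha x/2+o(1).$$
So $t_{m-1}<t_m$, and some game $F$ is played $n$ times in the block $(t_{m-1},t_m]$ with $n\mu_F(x)\ge\alpha x/(3k)$. Call these $n$ rounds *marked*.

Under (A$_V$), $E[(X^x)^2]$ is at most a constant multiple of $b(x)$. Use $X\le X^x$, (4.1) and Kolmogorov's inequality to fix $K_1\ge1$ with the following property. For any deterministic subset of the rounds up to $t_m$, the partial sums over that subset exceed $z=K_1x$ with probability at most $1/2$.

Let $A_m$ be the event that a partial sum of the marked payoffs in block $m$ is at most $-z$. Let $D_m$ be the event that all partial sums of the remaining payoffs up to time $t_m$ are at most $z$. The events $A_m$ are independent, $D_m$ is independent of $(A_l)_{l\ge m}$, and $P(D_m)\ge1/2$. Decomposing according to the last $A_m$ that occurs, as in the Feller–Chung lemma, gives
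$$P\Big(\bigcup_{m=m_0}^{m_1}(A_m\cap D_m)\Big)\ge\frac12P\Big(\bigcup_{m=m_0}^{m_1}A_m\Big).$$
On $A_m\cap D_m$, the total gain is nonpositive at some time in block $m$. If $\sum_mP(A_m)$ were infinite, this would happen for infinitely many $m$ with probability at least $1/2$, contrary to the hypothesis. Hence $p_m:=P(A_m)+2^{-m}$ is summable, and the last assertion of the lemma holds.

Next, consider the event that the $i$-th marked payoff is the first marked payoff below $-2z$, and that the earlier marked payoffs sum to at most $z$. These events are disjoint subsets of $A_m$. For large $m$, each has probability at least $T_F(2z)(1/2-\nu(x))\ge T_F(2z)/4$. Thus $nT_F(2z)\le4p_m$.

Finally, $n\mu_F(2z)\ge n\mu_F(x)-2z\nu(x)\ge\alpha x/(4k)$ for large $m$. We may therefore take $\alpha_1=\alpha/(4kK_1)$. $\square$
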